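\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\begin{center}
{\LARGE\bf Geometric series of positive linear operators: necessary and sufficient conditions and sharp rates}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We characterize the sequences of positive linear operators preserving linear functions whose geometric series converge to the inverse of the Voronovskaya operator. Neither of the two hypotheses in the theorem of Abel, Ivan and P\u alt\u anea is necessary. We give an error estimate with the best constant and strengthen the inverse Voronovskaya theorem. For the Bernstein operators the normalized series differs from a Riemann sum by $O(1/n)$, uniformly over bounded functions. This replaces the step $n^{-1/2}$ in the known estimate by the optimal step $n^{-1}$.

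\textit{Key words:} positive linear operators, geometric series, Korovkin-type theorem, inverse Voronovskaya theorem, Bernstein operators, Meyer-K\"onig and Zeller operators.
\end{abstract}

\section{Introduction. Basic notions}

Let $L:C[0,1]\to C[0,1]$ be a positive linear operator which preserves linear functions. We study its geometric series
$$G_L=\sum_{k=0}^\infty L^k ,$$
acting on suitable functions that vanish at $0$ and $1$.

P\u alt\u anea \cite{P06} proved that, for the Bernstein operators $B_n$, the sequence $\frac1nG_{B_n}$ tends to the inverse of the differential operator in Voronovskaya's theorem, up to sign. Another proof and related results are in \cite{Ab09,AIP13,Ra}. Abel, Ivan and P\u alt\u anea \cite{AIP} extended this to a whole class of operators (Theorem A below). Gonska, Ra\c sa and St\u anil\u a \cite{GRS} estimated the rate for Bernstein and Bernstein-Durrmeyer type operators (Theorem B). Further power series of operators are treated in \cite{AAR,GP1,GP2}. As far as we know, only sufficient conditions for convergence have been given.

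We use the following notation.
\begin{description}\setlength{\itemsep}{0ex}
\item[$\psi$, $e_j$, $\Pi_k$:] $\psi(x)=x(1-x)$, $e_j(x)=x^j$, and the polynomials of degree at most $k$;
\item[$\mathcal B$:] the bounded Borel functions on $[0,1]$, with the sup norm $\|\cdot\|$;
\item[$\mathcal R$:] the Riemann integrable functions in $\mathcal B$, which include all bounded functions continuous on $(0,1)$;
\item[$\mathcal B_\psi$:] the $f\in\mathcal B$ with $f(0)=f(1)=0$ and $\|f\|_\psi:=\sup_{(0,1)}|f|/\psi<\infty$;
\item[$\omega$, $\omega_2$, $\tilde\omega$:] the first and second moduli of continuity, and the least concave majorant of $\omega$.
\end{description}
For a function defined only on $(0,1)$, the norm $\|\cdot\|$ is taken over $(0,1)$, and its product with a function vanishing at $0$ and $1$ is extended by zero. Put
$$\kappa_x(y)=\kappa_y(x)=\min(x,y)\,(1-\max(x,y)),\qquad F(f)(x)=\int_0^1\kappa_x(y)f(y)\,dy .$$
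Then $0\le\kappa_x(y)\le\min(\psi(x),\psi(y))$ and $2F(e_0)=\psi$. Also $F(f)''=-f$ for $f$ bounded and continuous on $(0,1)$.

We write $L(f)(x)=\int f\,d\mu_x$, where $\mu_x$ is a probability measure with mean $x$. This extends $L$ to $\mathcal B$. Set
$$M^k(x)=L((e_1-x)^k)(x),\qquad \overline M{}^3(x)=L(|e_1-x|^3)(x).$$
Thus $M^2=\psi-L(\psi)$, and $|M^3|$, $\overline M{}^3$, $M^4$ do not exceed $M^2$. On $(0,1)$ let $\alpha=M^2/\psi$ and $\nu=\inf\alpha$. The class $\Lambda$ of \cite{AIP} consists of the operators $L\ne B_1$ with $\nu>0$. For them put $\eta=(\sup\alpha-\nu)/\nu$. An index $n$, as in $G_n$, $M_n^k$, $\alpha_n$, refers to an operator $L_n$.

\medskip\noindent{\bf Theorem A} \cite[Theorem 4]{AIP}. {\it Let $L_n\in\Lambda$ satisfy
\begin{align}
&M_n^4=o(M_n^2)\quad\text{uniformly on }(0,1),\label{H1}\\
&\eta_n=o(1).\label{H2}
\end{align}
Then, for every bounded $f$ continuous on $(0,1)$,
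\begin{equation}\label{conv}
\lim_{n\to\infty}\|\alpha_nG_n(\psi f)-2F(f)\|_\psi=0 .
\end{equation}}

\noindent{\bf Theorem B} \cite[Section 5]{GRS}. {\it For $f\in C[0,1]$ and $n\ge10$,
$$\big\|\tfrac1nG_{B_n}(\psi f)-2F(f)\big\|_\psi\le3\big[n^{-1/2}\omega(f,n^{-1/2})+\omega_2(f,n^{-1/2})\big].$$}

We improve both theorems. When the factor $\alpha_n$ is placed inside the series, conditions \eqref{H2} and $\nu_n>0$ can be dropped. Convergence on $\mathcal R$ is then equivalent to $\|G_n(M_n^4)\|_\psi\to0$ (Theorem~\ref{T2}), and there is an error estimate with the best constant (Theorem~\ref{T1}).

Under \eqref{H2}, the same condition is equivalent to \eqref{conv} (Corollary~\ref{C1}). Without \eqref{H1} or \eqref{H2}, relation \eqref{conv} holds on $\mathcal R$ if and only if it holds for $e_0,\dots,e_4$ (Theorem~\ref{T3}), and $e_4$ cannot be omitted.

Finally, Theorem~\ref{T5} and Corollary~\ref{C2} give the exact rate for the Bernstein operators. On the class $\mathrm{Lip}\,\beta$, $0<\beta\le1$, it is $n^{-\beta}$, whereas Theorem B gives $n^{-\beta/2}$.

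\section{The class $\Lambda^*$ and the iterates of its operators}

\begin{definition}
$\Lambda^*$ is the class of positive linear operators $L:C[0,1]\to C[0,1]$ which preserve linear functions and satisfy $M^2>0$ on $(0,1)$.
\end{definition}

Clearly $\Lambda\subset\Lambda^*$. No larger class is of use here. Indeed, if $M^2(x)=0$ at an interior point, then $\mu_x$ is concentrated at $x$, so $G_L(\psi)(x)=\infty$ and $G_L(M^2f)(x)=0$ for all $f$.

The convergence of the iterates in the next lemma is essentially known, see \cite{GI}.

\begin{lemma}\label{L1}
Let $L\in\Lambda^*$, and let $u\in C[0,1]$ or $u\in\mathcal B_\psi$.
\begin{itemize}
\item[$(i)$] $L^k(u)\to B_1(u)$ uniformly.
\item[$(ii)$] $G_L(M^2)=\psi$, and $G_L(M^2f)$ converges uniformly for every $f\in\mathcal B$.
\item[$(iii)$] If $(u-Lu)/M^2$ is bounded, then $G_L(u-Lu)=u-B_1(u)$.
\end{itemize}
\end{lemma}

\noindent{\bf Proof.} We have $\sum_{k<m}L^k(M^2)=\psi-L^m(\psi)\le\psi$, so $L^k(M^2)\to0$ pointwise. For every $\varepsilon>0$ there is $C$ with $\psi\le\varepsilon+CM^2$. Hence $L^k(\psi)$ decreases to $0$, and it does so uniformly by Dini's theorem. This gives $(ii)$. It also gives $(i)$, since $|u-B_1u|\le\varepsilon+C\psi$ for some $C=C(\varepsilon)$. The series in $(iii)$ telescopes. \hfill$\Box$

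\section{Geometric series of operators from $\Lambda^*$}

For $L\in\Lambda^*$ and $f\in\mathcal B$ define, on $(0,1)$,
$$Af=\frac{2F(f)}\psi,\qquad A_Lf=\frac{G_L(M^2f)}\psi,\qquad Tf=\frac{2(I-L)F(f)}{M^2}.$$
Applying $G_L$ to $(I-L)F(f)$ is the starting point of \cite{AIP}. We keep the resulting identity exact instead of expanding it by Taylor's formula. The measure that represents $T$ at $x$ is the zero-bias transform of $\mu_x$ about its mean, in the sense of Goldstein and Reinert \cite{GR}.

\begin{lemma}\label{L2}
At each $x\in(0,1)$ the operators $A$, $A_L$, $T$ are given by probability measures on $(0,1)$, and
\begin{equation}\label{fact}
A=A_LT .
\end{equation}
Moreover, with all functions evaluated at $x$,
\begin{equation}\label{mom}
T(e_1-x)=\frac{M^3}{3M^2},\qquad T|e_1-x|=\frac{\overline M{}^3}{3M^2},\qquad T(e_1-x)^2=\frac{M^4}{6M^2}.
\end{equation}
\end{lemma}

\noindent{\bf Proof.} Since $\kappa_y$ is concave, $\kappa_y-L\kappa_y\ge0$. So $T$ has the nonnegative density $y\mapsto2(\kappa_y-L\kappa_y)(x)/M^2(x)$. The three operators preserve constants, because $2F(e_0)=\psi=G_L(M^2)$. Lemma~\ref{L1}$(iii)$ with $u=2F(f)$ gives \eqref{fact}.

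If $\varphi\in C^2[0,1]$, then $\varphi=B_1\varphi-F(\varphi'')$, so $M^2\,T(\varphi'')=2(L\varphi-\varphi)$. Take for $\varphi(t)$ the functions $(t-x)^3/6$, $|t-x|^3/6$ and $(t-x)^4/12$ to obtain \eqref{mom}. \hfill$\Box$

\medskip
Put
$$\Delta_L=\|G_L(M^4)\|_\psi,\qquad \delta_L=\frac{G_L(\overline M{}^3)}{3\psi}.$$
The Cauchy--Schwarz inequality and Lemma~\ref{L1}$(ii)$ give
\begin{equation}\label{dD}
9\,\delta_L^2\le\Delta_L\le\|M^4/M^2\| .
\end{equation}

\begin{theorem}\label{T1}
For $L\in\Lambda^*$, $f\in C[0,1]$ and $x\in(0,1)$,
\begin{equation}\label{est}
|G_L(M^2f)(x)-2F(f)(x)|\le\psi(x)\,\tilde\omega(f,\delta_L(x)).
\end{equation}
Neither the right-hand side nor $\delta_L$ can be multiplied by a constant less than $1$. This remains so for operators with constant $\alpha$ and arbitrarily small $\|M^4/M^2\|$.
\end{theorem}

\noindent{\bf Proof.} By Jensen's inequality and \eqref{mom}, $|f-Tf|\le\tilde\omega(f,\overline M{}^3/(3M^2))$. By \eqref{fact}, $A_Lf-Af=A_L(f-Tf)$. Jensen's inequality for $A_L$ now yields \eqref{est}.

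For the second assertion let $0<b<1$, $r=b(1-x)$, $s=b^2x$ and
$$L(f)(x)=\frac{s\,f(x+r)+r\,f(x-s)}{r+s}.$$
Then $M^2=rs=b^3\psi$, $M^3=(r-s)M^2$, $\overline M{}^3\le(r+s)M^2$ and $M^4\le b^2M^2$. Hence
$$Ae_1-A_Le_1=\tfrac13A_L(r-s),\qquad\delta_L\le\tfrac13A_L(r+s).$$
We have $A_Ls\le b^2$. Since $Ae_1=(1+e_1)/3\le2/3$, it follows that $A_Le_1\le(2+b^2)/3$, and so $A_Lr\ge b(1-b^2)/3$. Therefore, for $f=e_1$, the quotient of the two sides of \eqref{est} tends to $1$ as $b\to0$. \hfill$\Box$

\section{Convergence of geometric series in the norm $\|\cdot\|_\psi$}

\begin{lemma}\label{L3}
Let $R_n$ be positive linear operators from $\mathcal B$ to the bounded functions on $(0,1)$. If $\|R_nf-Af\|\to0$ for all polynomials $f$, then the same is true for all $f\in\mathcal R$.
\end{lemma}

\noindent{\bf Proof.} Given $\varepsilon>0$, choose polynomials $p\le f\le q$ with $\int_0^1(q-p)<\varepsilon$. Since $\kappa_x\le\psi(x)$, we have $A(q-p)\le2\varepsilon$. Thus
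$$R_np-Ap-2\varepsilon\le R_nf-Af\le R_nq-Aq+2\varepsilon .\qquad\Box$$

\begin{theorem}\label{T2}
For any sequence $L_n\in\Lambda^*$ the following are equivalent:
\begin{itemize}
\item[$(a)$] $\|G_n(M_n^2f)-2F(f)\|_\psi\to0$ for every $f\in\mathcal R$;
\item[$(b)$] the same relation holds for $f=e_1$ and $f=e_2$;
\item[$(c)$] $\Delta_n=\|G_n(M_n^4)\|_\psi\to0$.
\end{itemize}
\end{theorem}

\noindent{\bf Proof.} The implication $(c)\Rightarrow(a)$ follows from \eqref{dD}, Theorem~\ref{T1} and Lemma~\ref{L3}, and $(a)\Rightarrow(b)$ is trivial. For $(b)\Rightarrow(c)$ we prove that every $L\in\Lambda^*$ satisfies
\begin{equation}\label{rev}
\Delta_L\le6\varepsilon_2+12\varepsilon_1+5\sqrt{\varepsilon_1},\qquad\text{where }\varepsilon_j=\|Ae_j-A_Le_j\|.
\end{equation}

Let $w=G_L(M^3)$. From \eqref{fact} and \eqref{mom},
\begin{equation}\label{two}
w=3\psi\,(Ae_1-A_Le_1),\qquad G_L(M^4)=6\psi\,(Ae_2-A_Le_2)-4G_L(e_1M^3).
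\end{equation}
In particular $\|w\|_\psi=3\varepsilon_1$ and $\|w\|\le3\varepsilon_1/4$. Define
$$c(x)=L\big((e_1-x)(w-w(x))\big)(x),\qquad v(x)=L\big((w-w(x))^2\big)(x).$$
Since $w-Lw=M^3$, we have
$$e_1M^3=(I-L)(e_1w)+c,\qquad v=2wM^3-(I-L)(w^2).$$
Apply $L^k$ to the second identity and sum over $k$. By Lemma~\ref{L1},
$$G_L(v)=2G_L(wM^3)-w^2\le2\|w\|\psi .$$
Now $|c|\le\sqrt{M^2v}$, so the Cauchy--Schwarz inequality gives $G_L(|c|)\le\sqrt{2\|w\|}\,\psi$. Summing the first identity in the same way, we get
$$\|G_L(e_1M^3)\|_\psi\le3\varepsilon_1+\sqrt{3\varepsilon_1/2}.$$
Together with \eqref{two}, this proves \eqref{rev}. \hfill$\Box$

\begin{remark}
Condition $(c)$ can be checked without summing the series. It holds if and only if there are $u_n\in\mathcal B_\psi$ with $\|u_n\|_\psi\to0$ and $M_n^4\le u_n-L_nu_n$. One direction follows by summation, and for the other we take $u_n=G_n(M_n^4)$. Hypothesis \eqref{H1} is the special case in which $u_n$ is a multiple of $\psi$.
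\end{remark}

\begin{corollary}\label{C1}
For $L\in\Lambda$ and $f\in C[0,1]$,
$$\|\alpha G_L(\psi f)-2F(f)\|_\psi\le\tilde\omega\big(f,\tfrac13\sqrt{\Delta_L}\big)+\eta\|f\|.$$
If $L_n\in\Lambda$ satisfy \eqref{H2}, then \eqref{conv} holds for all $f\in\mathcal R$ if and only if $\Delta_n\to0$.
\end{corollary}

\noindent{\bf Proof.} Since $|\alpha(x)-\alpha|\psi\le\eta M^2$, we have $\|\alpha G_L(\psi f)-G_L(M^2f)\|_\psi\le\eta\|f\|$ for $f\in\mathcal B$. Apply Theorems~\ref{T1} and~\ref{T2}. \hfill$\Box$

\medskip
By \eqref{dD}, this corollary contains Theorem A. The next example shows that it is strictly stronger.

\begin{example}\label{E1}
For $n\ge2$ let $\theta_n(x)=\sin^2(2\pi nx)$ and
$$L_n=(1-\theta_n)B_n+\frac{\theta_n}{2n-1}\big((2n-2)B_{2n}+B_1\big).$$
Then $M_n^2=\psi/n$, so $\eta_n=0$. The fourth moment of $B_1$ is $\psi(1-3\psi)\ge\psi/4$, so $M_n^4\ge\theta_nM_n^2/8$. Hence \eqref{H1} fails, even pointwise at every irrational $x$.

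However, $L_n(f)$ depends only on the values of $f$ at the points $j/(2n)$. At these points $L_n$ agrees with $B_n$, so there $M_n^4\le M_n^2/n$. Therefore $G_n(M_n^4)\le M_n^4+\frac1nG_n(M_n^2)\le2\psi/n$, and \eqref{conv} holds.
\end{example}

We now remove \eqref{H2} from the study of \eqref{conv} as well. The proof uses perturbed test functions, a standard device in limit theorems for Markov processes (see \cite{EK}).

\begin{theorem}\label{T3}
Let $L_n\in\Lambda$, and let $\lambda_n$ be arbitrary real functions on $(0,1)$, for instance $\lambda_n=\alpha_n$. Then
\begin{equation}\label{lam}
\lim_{n\to\infty}\|\lambda_nG_n(\psi f)-2F(f)\|_\psi=0
\end{equation}
holds for all $f\in\mathcal R$ if and only if it holds for $f=e_0,\dots,e_4$.
\end{theorem}

\noindent{\bf Proof.} Assume \eqref{lam} for $f\in\Pi_4$. We omit the index $n$. The symbols $o(1)$ and $O(\cdot)$ refer to $n\to\infty$ and are uniform on $(0,1)$.

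{\bf Step 1.} Let $h=G(\psi)$, so that $\psi\le h\le\psi/\nu$, and let $Rf=G(\psi f)/h$. The operator $R$ is positive and preserves constants. The case $f=e_0$ gives $\lambda h/\psi=1+o(1)$. Hence \eqref{lam} is equivalent to $Rf=Af+o(1)$. By Lemma~\ref{L3}, it suffices to prove this for polynomials.

On $(0,1)$ consider the finite positive measures $q_x(dt)=h(t)\mu_x(dt)/\psi(x)$. For bounded Borel functions $u,v$ put
\begin{align*}
Du(x)&=\int(u(t)-u(x))\,q_x(dt),\\
\Gamma(u,v)(x)&=\int(u(t)-u(x))(v(t)-v(x))\,q_x(dt).
\end{align*}
Then $\Gamma(u,v)=D(uv)-uDv-vDu$. From $Lh=h-\psi$ we get $\psi(u-Du)=(I-L)(hu)$. So Lemma~\ref{L1} gives
\begin{equation}\label{res}
R(I-D)=(I-D)R=I,\qquad\text{and hence}\qquad\|RDu\|\le2\|u\|.
\end{equation}

Let $Jp=\frac12\psi p''+\psi'p'$. Then $(I-J)p=-\frac12(\psi p)''$. So $I-J$ maps each $\Pi_k$ onto itself, and $A(I-J)p=p$. For $p\in\Pi_4$ put $u_p=R(I-J)p$. The assumption and \eqref{res} give
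$$u_p=p+o(1),\qquad Du_p=Jp+o(1).$$

Let $\xi=u_{e_1}$, which takes its values in $[-1,2]$, and let
$$\Gamma_j(x)=\int|\xi(t)-\xi(x)|^j\,q_x(dt).$$
Since $\Gamma_2=D(\xi^2)-2\xi D\xi$, relation \eqref{res} shows that $R\Gamma_2=O(1)$. For a fixed polynomial $p$, Taylor's formula gives
\begin{equation}\label{tay}
D(p(\xi))=p'(\xi)D\xi+\tfrac12p''(\xi)\Gamma_2+O(\Gamma_3),\qquad\Gamma(p(\xi),p(\xi))=O(\Gamma_2).
\end{equation}
As $\Gamma_3\le3\Gamma_2$, both $R|D(p(\xi))|$ and $R\Gamma(p(\xi),p(\xi))$ are $O(1)$.

{\bf Step 2.} We claim that, for $p\in\Pi_4$ and any polynomial $g$,
\begin{equation}\label{claim}
R\big(g(\xi)\,D(p(\xi))\big)=R(g\,Jp)+o(1).
\end{equation}
Let $\sigma=p(\xi)-u_p$. Then $\sigma=o(1)$ and $R|D\sigma|=O(1)$. By \eqref{res},
$$R\Gamma(\sigma,\sigma)=RD(\sigma^2)-2R(\sigma D\sigma)=o(1).$$
Next,
$$R(g(\xi)D\sigma)=RD(g(\xi)\sigma)-R\big(\sigma D(g(\xi))\big)-R\Gamma(g(\xi),\sigma).$$
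The first term on the right is $o(1)$ by \eqref{res}, the second by Step 1, and the third by the Cauchy--Schwarz inequality. Since $D(p(\xi))=D\sigma+Jp+o(1)$, relation \eqref{claim} follows.

{\bf Step 3.} We have $\Gamma_4=\sum_{j=0}^4\binom4j(-\xi)^{4-j}D(\xi^j)$. On the other hand,
$$\sum_{j=0}^4\binom4j(-x)^{4-j}Je_j(x)=J((e_1-x)^4)(x)=0 .$$
So \eqref{claim} yields $R\Gamma_4=o(1)$, and then $R\Gamma_3\le(R\Gamma_2\,R\Gamma_4)^{1/2}=o(1)$.

Now let $p$ be any polynomial. Since $Je_2-2e_1Je_1=\psi$, relation \eqref{claim} gives $R(p''(\xi)\Gamma_2)=R(\psi p'')+o(1)$. By \eqref{tay}, $RD(p(\xi))=RJp+o(1)$. Using \eqref{res} once more,
$$R(I-J)p=R(I-D)(p(\xi))+o(1)=p(\xi)+o(1)=A(I-J)p+o(1).$$
Every polynomial has the form $(I-J)p$, so the proof is complete. \hfill$\Box$

\medskip
The following example shows that \eqref{H2} is not necessary for \eqref{conv}. It also shows that $e_4$ is needed in Theorem~\ref{T3}, even for $\lambda_n=\alpha_n$.

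\begin{example}\label{E2}
Let $N\ge5$ run through the odd integers, and let $m=N^3+2$. The interior nodes of $B_N$ and $B_m$ are all distinct and lie outside $E=[\frac12-\frac1{4m},\frac12+\frac1{4m}]$. Choose a continuous $\theta:[0,1]\to[0,1]$ equal to $0$ at the interior nodes of $B_N$, to $1$ at those of $B_m$, and to $1/N$ on $E$. Let $\gamma:[0,1]\to[0,\frac15]$ be continuous and zero outside $E$, and let $d=\frac12\sqrt{\gamma/(1-\gamma)}\le\frac14$. With $\theta,\gamma,d$ evaluated at $x$, define
$$Vf(x)=\gamma B_1f(x)+(1-\gamma)\Big[(1-\theta)B_Nf(x)+\frac\theta2\big(B_mf(x-d)+B_mf(x+d)\big)\Big].$$
Put
$$a=1-\frac{V\psi}\psi,\qquad b=(1-\gamma)\Big[(1-\theta)(N-1)+\theta(m-1)\Big(1-\frac{d^2}\psi\Big)\Big],\qquad H=\frac{ab}{1-a}.$$
These functions extend continuously to $[0,1]$.

Outside $E$ we have $a=(1-\theta)/N+\theta/m$ and $b+1=(1-\theta)N+\theta m$. So $a(b+1)\ge1$, that is, $H\ge1$, with equality at the nodes. On $E$ we have $a\ge4/(5N)$ and $b\ge2N^2/5$, so again $H\ge1$. Therefore $L=I+(V-I)/H$ belongs to $\Lambda$ and has $\alpha=a/H$. It agrees with $B_N$ at the nodes of $B_N$, and with $B_m$ at the nodes of $B_m$. In particular $\eta\ge m/N-1\to\infty$.

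Let $f\in\Pi_4$, $q=Af$ and $u=G_L(\psi f)$. From $u=H\psi f+Vu$ we get
$$\frac{\alpha u}\psi=af+(1-a)\frac{Vu}{b\psi}.$$
For $k=N,m$, Theorem A for the Bernstein operators gives $B_ku=G_{B_k}(\psi f)-\psi f=(k-1)\psi\,(q+o(1))$. Hence $Vu/(b\psi)$ is, up to $o(1)$, a convex combination of $q(x)$, $q(x-d)$ and $q(x+d)$.

Outside $E$ we have $d=0$ and $a=o(1)$, so $\alpha u/\psi=q+o(1)$. On $E$ we have $a=\gamma+o(1)$, and the three weights tend to $0,\frac12,\frac12$. Also $f(\frac12)=q(\frac12)-\frac18q''(\frac12)$. Thus, on $E$,
\begin{align*}
\frac{\alpha u}\psi&=\gamma f(\tfrac12)+\frac{1-\gamma}2\big(q(\tfrac12-d)+q(\tfrac12+d)\big)+o(1)\\
&=q+\frac{(1-\gamma)d^4}{24}\,q^{(4)}+o(1).
\end{align*}
If $\gamma\equiv0$, then \eqref{conv} holds on $\Pi_4$, hence on $\mathcal R$, although $\eta\to\infty$. If $\gamma(\frac12)=\frac15$, then \eqref{conv} holds on $\Pi_3$ and fails for $e_4$.
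\end{example}

\section{Inverse Voronovskaya theorem}

The inverse theorem \cite[Theorem 5]{AIP} assumes $L_n\in\Lambda$, conditions \eqref{H1} and \eqref{H2}, a further condition on the oscillation of $\alpha_n$, and $f-B_1f\in\mathcal B_\psi$. Under \eqref{H1}, a result of this kind can also be obtained by the parabola technique \cite{BB,LS}. The next theorem needs only the weaker condition $(c)$.

\begin{theorem}\label{T4}
Let $L_n\in\Lambda^*$ with $\Delta_n\to0$, and let $f\in C[0,1]$. Suppose that $(L_nf-f)/M_n^2$ converges uniformly on $(0,1)$ to a bounded function $g$. Then $f=B_1(f)-2F(g)$. In particular $f''=2g$ on $(0,1)$.
\end{theorem}

\noindent{\bf Proof.} The functions $g_n=(L_nf-f)/M_n^2$ are continuous on $(0,1)$, and bounded for large $n$. So $g$ is continuous on $(0,1)$. By Lemma~\ref{L1}$(iii)$, $B_1f-f=G_n(M_n^2g_n)$. Hence
$$\|B_1f-f-2F(g)\|_\psi\le\|g_n-g\|+\|G_n(M_n^2g)-2F(g)\|_\psi .$$
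The right-hand side tends to $0$ by Theorem~\ref{T2}. \hfill$\Box$

\section{Applications}

\subsection{Bernstein operators}

Let $B_nf=\sum_jf(j/n)p_{n,j}$, where $p_{n,j}(x)=\binom njx^j(1-x)^{n-j}$. In this subsection $n\ge3$, and $C$ denotes absolute constants. Consider the Riemann sum of $F(f)$,
$$F_n(f)(x)=\frac1n\sum_{j=1}^{n-1}\kappa_x(j/n)\,f(j/n).$$

\begin{theorem}\label{T5}
For every $f\in\mathcal B$,
$$\Big\|\frac1nG_{B_n}(\psi f)-2F_n(f)\Big\|_\psi\le\frac Cn\,\|f\| .$$
\end{theorem}

Thus the series converges to $2F(f)$ exactly when the Riemann sums do. We need two lemmas.

Put $\psi_n=\psi+1/n$. By concavity,
\begin{equation}\label{conc}
\psi_n(x+s(t-x))\ge(1-s)\,\psi_n(x),\qquad s,t,x\in[0,1].
\end{equation}
The moments of $B_n$ are $M^2=\psi/n$, $M^3=\psi\psi'/n^2$ and $M^4=\psi\,[(3-6/n)\psi+1/n]/n^2$. So, for the operator $T$ attached to $B_n$, \eqref{mom} gives
\begin{equation}\label{Tm}
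|T(e_1-x)(x)|\le\frac1{3n},\qquad T((e_1-x)^2)(x)\le\frac{\psi_n(x)}{2n}.
\end{equation}
Let $\mathcal P_r$ be the convex set of polynomials $\sum_{j=0}^rc_jp_{r,j}$ with all $|c_j|\le1$.

\begin{lemma}\label{L4}
If $p\in\mathcal P_r$ with $r\le n$, and $k\ge1$, then $|p^{(k)}|\le\mathrm e^2k!\,(2r/\psi_n)^{k/2}$ on $[0,1]$.
\end{lemma}

\noindent{\bf Proof.} We may assume $r\ge1$ and $0<x<1$. For complex $\zeta$ we have $|p(\zeta)|\le(|\zeta|+|1-\zeta|)^r$. On the circle $|\zeta-x|=\varrho$ we have $|\zeta|\le\operatorname{Re}\zeta+\varrho^2/(2x)$, and similarly for $1-\zeta$. Hence
$$|\zeta|+|1-\zeta|\le1+\min\big(2\varrho,\ \varrho^2/(2\psi(x))\big).$$
Take $\varrho^2=\psi_n(x)/(2r)$. The minimum is at most $1/(2r)$ if $\psi(x)\ge1/n$, and at most $2/r$ otherwise. So $|p|\le\mathrm e^2$ on the circle, and Cauchy's estimate applies. \hfill$\Box$

\medskip
Let $m=n-2$. Let $X_1,X_2,\dots$ be Bernoulli variables with mean $x$, and let $U_1,U_2$ be uniform on $[0,1]$, all independent. Define
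$$Kg(x)=\mathbb E\,g(Y),\qquad Y=(X_1+\dots+X_m+U_1+U_2)/n .$$
Then $(B_ng)''=(1-\frac1n)K(g'')$ for $g\in C^2[0,1]$, and $Kg\in\mathcal P_m$ if $\|g\|\le1$. The next proof is the ancestral-lineage argument for the Wright--Fisher model, cf.\ \cite{Ki}.

\begin{lemma}\label{L5}
There is an absolute integer $N$ such that $\|(I-T)K^Ng\|\le\frac12\|g\|$ for all $g\in C[0,1]$.
\end{lemma}

\noindent{\bf Proof.} Let $\|g\|\le1$. Put $y_1=1$ and $y_{k+1}=1-\mathrm e^{-y_k}$, so that $y_k\to0$. We show by induction that
\begin{equation}\label{mix}
K^kg=\sum_{r=0}^m\pi_rp_r,\qquad p_r\in\mathcal P_r,\quad\pi_r\ge0,\quad\sum\pi_r=1,\quad\sum r\pi_r\le my_k .
\end{equation}
The case $k=1$ was noted above. The set $\mathcal P_r$ consists exactly of the functions $p(x)=\mathbb E\,c(X_1,\dots,X_r)$ with $|c|\le1$.

Choose $I_1,\dots,I_r$ independently and uniformly in $\{1,\dots,n\}$. Put $X_i'=X_{I_i}$ if $I_i\le m$. If $I_i=m+l$, let $X_i'$ be a new Bernoulli variable with mean $U_l$. Given $X_1,\dots,X_m,U_1,U_2$, the $X_i'$ are independent Bernoulli variables with mean $Y$. Hence $Kp(x)=\mathbb E\,c(X_1',\dots,X_r')$.

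Now condition instead on the $I_i$ and the new variables, whose joint law does not depend on $x$. Then $c(X_1',\dots,X_r')$ is a function of $Z$ of the variables $X_1,\dots,X_m$, where $Z$ is the number of distinct $I_i$ not exceeding $m$. So its conditional mean lies in $\mathcal P_Z$. Since $(1-1/n)^m\ge\mathrm e^{-1}$,
$$\mathbb EZ=m\big(1-(1-1/n)^r\big)\le m(1-\mathrm e^{-r/m}).$$
The last expression is concave and increasing in $r$. This completes the induction.

By \eqref{mix} and Lemma~\ref{L4}, $|(K^kg)'|\le\mathrm e^2\sqrt{2ny_k/\psi_n}$. Then \eqref{conc} gives
$$|K^kg(t)-K^kg(x)|\le2\mathrm e^2\sqrt{2ny_k/\psi_n(x)}\;|t-x| .$$
By \eqref{Tm} and the Cauchy--Schwarz inequality, $\|(I-T)K^kg\|\le2\mathrm e^2\sqrt{y_k}$. Choose $k=N$ so that this is at most $\frac12$. \hfill$\Box$

\medskip\noindent{\bf Proof of Theorem~\ref{T5}.} Let $\|f\|\le1$. Define
$$Pf=\frac{B_n(\psi f)}\psi=\Big(1-\frac1n\Big)\sum_{j=0}^mf\Big(\frac{j+1}n\Big)p_{m,j},\qquad z=\frac1n\sum_{k\ge1}P^kf .$$
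Then $Pf\in\mathcal P_m$, the function $z$ is a polynomial with $\|z\|\le1$, and
\begin{equation}\label{z}
\frac1nG_{B_n}(\psi f)=\psi\Big(\frac fn+z\Big),\qquad z-Pz=\frac1nPf .
\end{equation}

{\bf Step 1.} Put $w=\psi z$ and $h=-w''/2$. We prove that $\|h\|\le C$. The absorption argument used here follows the pattern of the strong converse inequality of Knoop and Zhou \cite{KZ}; see also Totik \cite{To}.

We have $w=2F(h)$ and $w-B_nw=\frac1n\psi\,Pf$. By the definition of $T$, and by differentiating twice,
$$Th=Pf,\qquad h=\Big(1-\frac1n\Big)Kh+\varphi,\qquad\text{where }\varphi=-\frac{(\psi\,Pf)''}{2n}.$$
Lemma~\ref{L4} and Leibniz's rule give $|\varphi|\le C$ and $|\varphi'|\le C\sqrt{n/\psi_n}$. Iterating the second equation, we get $\|h-(1-\frac1n)^NK^Nh\|\le N\|\varphi\|$. Since $h=(I-T)h+Pf$, Lemma~\ref{L5} yields
$$\|h\|\le\tfrac12\|h\|+2N\|\varphi\|+1 .$$
So $\|h\|\le C$. Lemma~\ref{L4}, applied to $Kh$, now shows that $|h'|\le C\sqrt{n/\psi_n}$.

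{\bf Step 2.} From
$$z(x)=\frac{w(x)}x+\frac{w(x)}{1-x}=\int_0^1\big[w'(sx)-w'(1-s+sx)\big]ds$$
we get $\|z'\|\le C$ and $\|z''\|\le Cn$. Moreover,
$$\psi z''=w''-2\psi'z'+2z,\qquad\psi z'''=w'''-3\psi'z''+6z' .$$
Therefore
\begin{equation}\label{zd}
|z'|\le C,\qquad|z''|\le C/\psi_n,\qquad\psi|z'''|\le C\sqrt{n/\psi_n}.
\end{equation}
By \eqref{conc}, $|z(t)-z(x)-z'(x)(t-x)|\le C(t-x)^2/\psi_n(x)$. So \eqref{Tm} gives
\begin{equation}\label{zT}
\|z-Tz\|\le C/n .
\end{equation}

{\bf Step 3.} Let $x=i/n$ be an interior node, and let $\Phi=\kappa_xz$. Then $F_n(z)(x)$ is the trapezoidal sum for $\int_0^1\Phi$, and $\Phi$ is a polynomial on each cell. We have
$$\Phi'(0)=(1-x)z(0),\qquad\Phi'(1)=-xz(1),\qquad\Phi'(x-)-\Phi'(x+)=z(x).$$
The Euler--Maclaurin formula, applied on each cell, gives
$$\Big|F_n(z)(x)-F(z)(x)-\frac{(z-B_1z)(x)}{12n^2}\Big|\le\frac C{n^3}\int_0^1\big(\kappa_x|z'''|+3|\kappa_x'|\,|z''|\big).$$
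Here $|z-B_1z|\le2\|z'\|\psi$ and $\int|\kappa_x'|=2\psi(x)$. Since $\psi(x)\ge1/(2n)$, we also have $\kappa_x\psi_n\le3\psi(x)\psi$. By \eqref{zd}, the integral is at most
$$C\psi(x)\Big(\sqrt n\int_0^1\psi_n^{-3/2}+n\Big)\le Cn\,\psi(x).$$
Thus $|F_nz-Fz|\le C\psi/n^2$ at all nodes, and consequently
\begin{equation}\label{EM}
\|B_n(F_nz-Fz)\|_\psi\le C/n^2 .
\end{equation}

{\bf Step 4.} For every $g\in\mathcal B$ we have $F(Pg)=B_n(F_ng)$. Indeed, both sides vanish at $0$ and $1$ and have second derivative $-Pg$. Apply $2nF$ to the second equation in \eqref{z}, and use $2n(I-B_n)Fz=\psi\,Tz$. We obtain
$$\psi\,Tz=2B_n(F_nf)+2nB_n(F_nz-Fz).$$
Hence
$$\frac1nG_{B_n}(\psi f)-2F_nf=\frac{\psi f}n+\psi\,(z-Tz)+2nB_n(F_nz-Fz)-2(I-B_n)F_nf .$$
The first three terms have $\psi$-norm at most $C/n$, by \eqref{zT} and \eqref{EM}. For the last one, recall that $(I-B_n)\kappa_y\ge0$, and note that $2F_ne_0$ is the piecewise linear interpolant of $\psi$ at the nodes. So
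$$|2(I-B_n)F_nf|\le2(I-B_n)F_ne_0\le\psi-B_n\psi=\psi/n .\qquad\Box$$

\begin{corollary}\label{C2}
For $f\in C[0,1]$,
\begin{equation}\label{rate}
\Big\|\frac1nG_{B_n}(\psi f)-2F(f)\Big\|_\psi\le\omega_2\Big(f,\frac1n\Big)+\frac Cn\,\omega(f,1)\le(C+2)\,\omega\Big(f,\frac1n\Big).
\end{equation}
For $f$ of bounded variation, the left-hand side is at most $C\operatorname{Var}(f)/n$.
\end{corollary}

\noindent{\bf Proof.} The left-hand side does not change when a constant is added to $f$, so assume $f(0)=0$. Let $S_nf=\sum_jf(j/n)s_j$ be the piecewise linear interpolant of $f$, where the $s_j$ are the hat functions.

The numbers $\int\kappa_xs_j$ and $\kappa_x(j/n)/n$ both lie in $[0,\psi(x)/n]$. They coincide unless $j\in\{0,n\}$ or $|x-j/n|<1/n$. Hence $\|F(S_nf)-F_nf\|_\psi\le4\|f\|/n$. By Theorem~\ref{T5}, the left-hand side of \eqref{rate} is at most $\|A(S_nf-f)\|+C\|f\|/n$.

For continuous $f$ use the classical bound $\|S_nf-f\|\le\omega_2(f,1/n)$. For $f$ of bounded variation use $\|A(S_nf-f)\|\le2\int_0^1|S_nf-f|\le2\operatorname{Var}(f)/n$. \hfill$\Box$

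\begin{remark}
Estimate \eqref{rate} implies Theorem B up to a constant factor, and its order is best possible. Let $\Omega$ be any concave modulus of continuity, and let $f(x)=\Omega(\operatorname{dist}(x,\frac1n\mathbb Z))$. Then $\omega(f,\cdot)\le\Omega$. At the interior nodes $G_{B_n}(\psi f)=0$, while $Af=\int_0^1f\ge\frac14\Omega(1/n)$.

The term of order $1/n$ is also needed. Since $P\psi'=(1-\frac1n)(1-\frac2n)\psi'$, the left-hand side of \eqref{rate} equals $1/(9n-6)$ for $f=e_1$.
\end{remark}

\subsection{Bernstein-Durrmeyer type operators}

For P\u alt\u anea's operators $U_n^\rho$, $\rho>0$, $n\ge2$, the moments listed in \cite[Section 6.2]{AIP} give $\alpha=(\rho+1)/(n\rho+1)$ and
$$\frac{M^4}{M^2}=\frac{3n\rho(\rho+1)\psi-6(\rho^2+3\rho+3)\psi+(\rho+2)(\rho+3)}{(n\rho+2)(n\rho+3)}\le\frac34\alpha+6\alpha^2 .$$
Also $M^4\ge(M^2)^2$. Hence $\alpha^2/4\le\Delta\le7\alpha$. By Corollary~\ref{C1}, for every $n\ge2$, $\rho>0$ and $f\in C[0,1]$,
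$$\|\alpha G_{U_n^\rho}(\psi f)-2F(f)\|_\psi\le\tilde\omega(f,\sqrt\alpha).$$
We do not claim that this order is optimal for fixed $\rho$. If $\rho=\rho_n$ varies with $n$, then \eqref{conv} holds on $\mathcal R$ if and only if $\alpha_n\to0$, that is, if and only if $n\rho_n\to\infty$.

\subsection{The Meyer-K\"onig and Zeller operators}

These operators are
$$Z_n(f)(x)=\sum_{k=0}^\infty\binom{n+k}k(1-x)^{n+1}x^kf\Big(\frac k{n+k}\Big),\qquad Z_n(f)(1)=f(1).$$
Let $n\ge4$ and $\chi(x)=x(1-x)^2$. An inequality of Becker and Nessel \cite{BN} gives
$$\frac\chi{n+1}\le M_n^2\le\frac\chi{n+1}\Big(1+\frac2{n+1}\Big).$$
So $Z_n\in\Lambda^*\setminus\Lambda$. In \cite{AIP} only a symmetrized version of $Z_n$ is treated. Our results apply to $Z_n$ itself.

Let $r=n-3$, and let $k$ have the negative binomial law $\binom{r-1+k}k(1-x)^rx^k$. The variable $Y=(1-x)k$ has mean $rx$ and fourth central moment $3r^2x^2+rx(1+4x+x^2)$. Since
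$$\binom{n+k}k\frac1{(n+k)^4}\le\binom{n-4+k}k\frac1{n(n-1)(n-2)(n-3)},$$
we obtain
$$M_n^4(x)\le\frac{(1-x)^4\,\mathbb E(Y-rx-3x)^4}{n(n-1)(n-2)(n-3)}\le\frac{Cx(1-x)^4}{n^2}.$$
Hence $\Delta_n\le C/n$, and Theorems~\ref{T2} and~\ref{T4} apply. By Theorem~\ref{T1}, for $f\in C[0,1]$,
$$\Big\|\frac1{n+1}G_{Z_n}(\chi f)-2F(f)\Big\|_\psi\le\tilde\omega\Big(f,\frac C{\sqrt n}\Big)+\frac{2\|f\|}{n+1}.$$

\end{document}
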